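\documentclass[oneside]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assume}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Id}{\mathbf{I}_3}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\nabla\wedge}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A sharp uniqueness condition for Maxwell's equations]{A sharp continuity condition for uniqueness in time harmonic anisotropic Maxwell's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

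\begin{abstract}
We study uniqueness for electromagnetic scattering by an anisotropic medium whose coefficients are not piecewise Lipschitz. We prove uniqueness, at every frequency, when on each member of a suitable countable family of sub-domains the permittivity and the permeability are products of a $C^{0,1/2}$ scalar and a matrix with an Osgood modulus of continuity. The interfaces may accumulate on the outer boundary, under a summability condition. The proof is based on a Carleman estimate for the div-curl system. We then construct compactly supported solutions which show that the Osgood condition is necessary, that the exponent $1/2$ cannot be lowered, and that accumulating interfaces cannot be allowed without restriction.
\end{abstract}
\maketitle

\section{Introduction}

Fix a frequency $\omega\in\R\setminus\{0\}$, and let $\eps_0,\mu_0>0$ be the permittivity and permeability of vacuum. A time harmonic field in a medium of relative permittivity $\eps$ and relative permeability $\mu$ is a pair of complex vector fields $\bE,\bH$ satisfying
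\begin{equation}\label{eq:maxwell}
\begin{aligned}
\curl\bE-i\omega\mu_0\,\mu(x)\bH&=0,\\
\curl\bH+i\omega\eps_0\,\eps(x)\bE&=0.
\end{aligned}
\end{equation}
Solutions in an open set $V$ are always taken in $H_{\rm loc}(\mathrm{curl};V)$, the space of fields which are locally square integrable together with their curl. In the scattering problem, a solution $(\bE^i,\bH^i)$ of the vacuum equations in $\R^3$ is given, and one looks for a solution of \eqref{eq:maxwell} in $\R^3$ which obeys the Silver--M\"uller condition
\begin{equation}\label{eq:SM}
\lim_{r\to\infty}\sup_{|x|=r}\left|\sqrt{\mu_0}\,(\bH-\bH^i)\wedge x-\sqrt{\eps_0}\,r\,(\bE-\bE^i)\right|=0 .
\end{equation}

We ask how much regularity of $\eps$ and $\mu$ is needed for this problem to have at most one solution. Throughout, $\eps$ and $\mu$ are measurable real symmetric matrices such that, for some $0<\alpha\le\beta<\infty$,
\begin{equation}\label{eq:ell}
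\alpha\Id\le\eps\le\beta\Id,\qquad \alpha\Id\le\mu\le\beta\Id\qquad\text{a.e.}
\end{equation}
The medium occupies a countable family of disjoint connected open sets $\Omega_i$, $i\in I$, with bounded union:
\begin{equation}\label{eq:vac}
\eps=\mu=\Id\quad\text{a.e. outside }\Omega:=\bigcup_{i\in I}\Omega_i .
\end{equation}

A \emph{modulus} is a continuous, concave, non-decreasing function $\sigma:[0,\infty)\to[0,\infty)$ which vanishes at $0$ and only there. Note that $\sigma(s)/s$ is non-increasing. It is an \emph{Osgood modulus} if
$$
\int_0^1\frac{ds}{\sigma(s)}=\infty .
$$

\begin{defn}\label{def:reg}
The pair $(\eps,\mu)$ is \emph{regular} on a measurable set $X$ if, after a null set is removed from $X$, the following holds. We have $\eps=a\hat\eps$ and $\mu=b\hat\mu$ on $X$, where the scalars $a,b$ lie between two positive constants, and for some Osgood modulus $\sigma$ and all $x,y\in X$,
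\begin{align}
|a(x)-a(y)|^2+|b(x)-b(y)|^2&\le\sigma(|x-y|),\label{eq:scal}\\
|\hat\eps(x)-\hat\eps(y)|+|\hat\mu(x)-\hat\mu(y)|&\le\sigma(|x-y|).\label{eq:mat}
\end{align}
Given a positive function $\rho$ on $X$, the pair is \emph{layered along $\rho$} on $X$ if the same holds with the right-hand side of \eqref{eq:mat} replaced by
\begin{equation}\label{eq:lay}
\sigma(|x-y|)+\nu\big(\left[\rho(x)-|x-y|,\,\rho(x)+|x-y|\right]\big),
\end{equation}
for some finite non-negative Borel measure $\nu$ carried by $(0,\infty)$.
\end{defn}

Lipschitz and log-Lipschitz pairs are regular, and so are isotropic pairs of class $C^{0,1/2}$. A layered pair may in addition jump across infinitely many level sets of $\rho$. We suppose that
\begin{equation}\label{eq:piece}
(\eps,\mu)\text{ is regular on }\Omega_i\text{ for each }i\in I,
\end{equation}
with no uniformity in $i$. For $J\subset I$, put $\Omega_J=\bigcup_{j\in J}\Omega_j$, and let $\U_J$ be the unbounded component of $\R^3\setminus\overline{\Omega_J}$.

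\begin{assume}\label{ass}
For each non-empty $J\subset I$, one of the following holds.
\begin{itemize}
\item[(a)] For some $j\in J$, there is a connected open set $V$ which meets both $\Omega_j$ and $\U_J$, and is contained in their union up to a null set.
\item[(b)] There are an open set $V$ and a real function $\rho\in C^2(V)$ without critical points such that $\{\rho<0\}\subset\U_J$, the set $\{\rho=0\}\setminus\U_J$ is compact and non-empty, and $(\eps,\mu)$ is layered along $\rho$ on $\{\rho>0\}\setminus\U_J$.
\end{itemize}
\end{assume}

The first part of the next proposition shows that this is weaker than the geometric hypothesis of Ball, Capdeboscq and Tsering-Xiao \cite{BCT}. The second part concerns the example which their hypothesis excludes, namely
\begin{equation}\label{eq:shells}
\Omega_1=\{|x|<r_1\},\qquad\Omega_i=\{r_{i-1}<|x|<r_i\}\ \ (i\ge2),\qquad r_i=\frac{i}{i+1}.
\end{equation}

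\begin{prop}\label{prop:ass}
Assumption~\ref{ass} holds in each of the following cases.
\begin{itemize}
\item[(i)] Each $\Omega_i$ is of class $C^0$, that is, locally the region above a continuous graph, and for each non-empty $J$ there are $j\in J$, $x_0\in\partial\U_J$ and $r>0$ with $B(x_0,r)\cap\partial\U_J\subset\partial\Omega_j$.
\item[(ii)] The $\Omega_i$ are given by \eqref{eq:shells}, and
\begin{equation}\label{eq:sum}
\sum_{i\ge1}\big(M_i(r_i-r_{i-1})+s_i\big)<\infty .
\end{equation}
Here $M_i$ is the sum of the Lipschitz constants of $\eps$ and $\mu$ on $\Omega_i$, and $s_i$ is the sum of the supremum norms of their jumps across $\{|x|=r_i\}$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Choose coordinates centred at $x_0$ and a cylinder $V=\{|x'|<r',\,|x_3|<r''\}\subset B(x_0,r)$ in which $\Omega_j$ is given by $x_3>f(x')$, with $f$ continuous and $|f|<r''$. The set $\U_J$ meets $V$ but not $\overline{\Omega_j}$, so it meets $V^-=V\cap\{x_3<f(x')\}$. Since $V^-$ is connected and disjoint from $\partial\U_J$, it is contained in $\U_J$. The graph of $f$ is a null set, so (a) holds.

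(ii) If $J$ is finite, (a) holds with $j=\max J$. If $J$ is infinite, then $\U_J=\{|x|>1\}$, and we check (b) with $V=\{|x|>1/2\}$, $\rho=1-|x|$ and $a=b=1$. Let $\nu_0$ be the finite measure with density $M_i$ on $(1-r_i,1-r_{i-1})$ and mass $s_i$ at $1-r_i$. Take $x,y\in V\cap\Omega$ with $0<d=|x-y|\le1/4$, and put $T=[\rho(x)-d,\rho(x)+d]$. At some $t\in[\rho(x),\rho(x)+d]$, not the level of an interface, the density of $\nu_0$ is at most $\nu_0(T)/d$. The radial projections $x',y'$ of $x,y$ on the sphere of radius $1-t$ satisfy $|x'-y'|\le2d$. The coefficients therefore change by at most $\nu_0(T)$ from $x$ to $x'$, by $2\nu_0(T)$ from $x'$ to $y'$, and by $\nu_0(T)$ from $y'$ to $y$. We take $\nu=4\nu_0$, and $\sigma(s)=Cs$ to cover the case $d>1/4$.
\end{proof}

\section{Main result}

We shall prove the following.

\begin{thm}\label{thm:main}
Let $\omega\neq0$, and let $(\eps,\mu)$ satisfy \eqref{eq:ell}, \eqref{eq:vac}, \eqref{eq:piece} and Assumption~\ref{ass}. Then the only solution of \eqref{eq:maxwell}--\eqref{eq:SM} in $\R^3$ with $\bE^i=\bH^i=0$ is $\bE=\bH=0$.
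\end{thm}

Nguyen and Wang \cite{NW} proved unique continuation for \eqref{eq:maxwell} with Lipschitz coefficients. From it, \cite{BCT} deduced the case of Theorem~\ref{thm:main} in which the coefficients are piecewise Lipschitz and the sub-domains are as in Proposition~\ref{prop:ass}(i). Liu, Rondi and Xiao \cite{LRX} relaxed the geometry, still for piecewise Lipschitz coefficients, and alternative (a) is in the spirit of their condition. Chaumont-Frelet, Moiola and Spence \cite{CMS} treated bounded, radially non-decreasing coefficients. Their class neither contains ours nor is contained in it. It includes the shells \eqref{eq:shells} with monotone constant values, whereas \eqref{eq:sum} involves no sign condition. In the opposite direction, Demchenko \cite{Dem} found a compactly supported solution with coefficients in $C^{0,\gamma}$ for all $\gamma<1$.

More is known for a single second order elliptic equation. Unique continuation under Osgood-type conditions is due to Tarama \cite{Tar} and Jeznach \cite{Jez}, and Mandache \cite{Man} gave counterexamples for non-Osgood moduli. M.~Liu \cite{Liu} recently proved strong unique continuation for scalar $C^{0,1/2}$ conductivities. We know of no such results for Maxwell's equations, where the usual reduction to second order equations differentiates the coefficients. What Theorem~\ref{thm:main} adds is thus the regularity class of Definition~\ref{def:reg} and alternative (b). Theorem~\ref{thm:counter} below shows that the class is sharp. In particular, \emph{uniqueness holds for all pairs with modulus of continuity $O(\sigma)$ if and only if $\sigma$ is an Osgood modulus.}

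The radiation condition enters only through the following classical fact, see \cite{CK,BCT}.

\begin{lem}[Rellich's Lemma]\label{lem:rellich}
Under \eqref{eq:ell} and \eqref{eq:vac}, a solution of \eqref{eq:maxwell}--\eqref{eq:SM} in $\R^3$ with $\bE^i=\bH^i=0$ vanishes outside a ball.
\end{lem}

In place of \cite{NW} we use the following continuation theorem, proved in Section~\ref{sec:layer}. From now on $\Sigma$ denotes the support of $(\bE,\bH)$, relative to the open set in which the equations hold.

\begin{thm}\label{thm:cont}
Let $V$ be open, and let $\rho\in C^2(V)$ be real and without critical points. Assume \eqref{eq:ell}. Let $(\bE,\bH)$ solve \eqref{eq:maxwell} in $V$ and vanish a.e.\ outside a set $X\subset\{\rho>0\}$ on which $(\eps,\mu)$ is layered along $\rho$. If $\Sigma\cap\{\rho=0\}$ is compact, then it is empty.
\end{thm}

\begin{cor}\label{cor:ucp}
Assume \eqref{eq:ell}. Let $(\bE,\bH)$ solve \eqref{eq:maxwell} in a connected open set $V$ and vanish a.e.\ outside a set $X$ on which $(\eps,\mu)$ is regular. Then $\Sigma=\emptyset$ or $\Sigma=V$.
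\end{cor}

\begin{proof}
Otherwise $\Sigma$ has a boundary point in $V$. For $z\in V\setminus\Sigma$ close to that point and $R=\operatorname{dist}(z,\Sigma)$, we have $\bar B(z,R)\subset V$. Then $\Sigma\cap\partial B(z,R)$ is compact and non-empty. This contradicts Theorem~\ref{thm:cont}, applied in $V\setminus\{z\}$ with $\rho=|x-z|-R$ and the set $X\cap\{\rho>0\}$.
\end{proof}

We deduce Theorem~\ref{thm:main} in two steps, following the scheme of \cite{BCT}.

\begin{prop}\label{prop:step}
Let $(\bE,\bH)$ be a solution as in Theorem~\ref{thm:main}, and let $J=\{i\in I:\Sigma\cap\Omega_i\ne\emptyset\}$. Then $\overline{\Omega_J}\subset\Sigma$ and $\Sigma\cap\U_J=\emptyset$.
\end{prop}

\begin{proof}
The first claim is Corollary~\ref{cor:ucp} with $V=X=\Omega_j$, $j\in J$. In the connected set $\U_J$, the fields vanish a.e.\ outside $X=\U_J\setminus\Omega$, and $\eps=\mu=\Id$ a.e.\ on $X$. By Lemma~\ref{lem:rellich} they vanish on a non-empty open subset of $\U_J$. Corollary~\ref{cor:ucp} gives the second claim.
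\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\U_\emptyset=\R^3$, it suffices to show that $J$ is empty. Suppose not, and apply Assumption~\ref{ass}.

In case (a), the fields vanish a.e.\ in $V\setminus\Omega_j$, and in particular on the open set $V\cap\U_J$. By Corollary~\ref{cor:ucp} they vanish in $V$. This contradicts $\Omega_j\subset\Sigma$.

In case (b), the fields vanish a.e.\ in $V$ outside $X=\{\rho>0\}\setminus\U_J$. A point of $\{\rho=0\}\setminus\U_J$ is a limit of points where $\rho<0$, so it belongs to $\partial\U_J\subset\overline{\Omega_J}\subset\Sigma$. Hence $\Sigma\cap\{\rho=0\}=\{\rho=0\}\setminus\U_J$ is compact and non-empty. This contradicts Theorem~\ref{thm:cont}.
\end{proof}

\section{The case of a layered medium}\label{sec:layer}

We prove Theorem~\ref{thm:cont} by patching together constant coefficient Carleman estimates, on balls whose radii are adapted to $\sigma$ and $\nu$. Several ingredients have precedents. Estimates with a source in divergence form are used in \cite{KT,NW}, and localisation in \cite{KT}. Weights attached to a modulus of continuity go back to \cite{Tar}, and weights whose slope changes across an interface appear in \cite{LL}. The scalar factor is removed by means of a Lipschitz approximation, as in \cite{Liu}. The function $S$ below is a variant of Otelbaev's averaging function from spectral theory.

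We write $\|\cdot\|$ for the $L^2$ norm.

\begin{lem}\label{lem:flat}
Let $A$ be a constant real symmetric matrix and $\rho_0$ an affine function, with $\Lambda^{-1}\Id\le A\le\Lambda\Id$ and $\Lambda^{-1}\le|\nabla\rho_0|\le\Lambda$. Let $T$ be a compact interval, and let $\varphi\in C^2(T)$ satisfy $\varphi''\ge\kappa^2$ and $|\varphi'|\le\tau$, where $0<\kappa\le\tau$. Suppose that $\bw,\mathbf F,\mathbf G,g\in L^2$ are supported in $\{\rho_0\in T\}$, and that
$$
\curl\bw=\mathbf F,\qquad\dv(A\bw)=g+\dv\mathbf G\qquad\text{in }\R^3 .
$$
Then, with $\phi=\varphi\circ\rho_0$,
$$
\kappa\|e^\phi\bw\|\le C(\Lambda)\left(\|e^\phi\mathbf F\|+\|e^\phi g\|+\tau\|e^\phi\mathbf G\|\right).
$$
\end{lem}

\begin{proof}
Choose $c>0$ and a rotation $O$ such that $L=cA^{1/2}O$ satisfies $L^T\nabla\rho_0=e_3$. Replacing $\bw(x)$ by $L^T\bw(Lx)$ and translating, we reduce to $A=\Id$ and $\rho_0=x_3$.

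For $z\in H^1_0(T)$, $\lambda\in\R$ and $y=e^\varphi z$, an integration by parts gives
\begin{equation}\label{eq:1d}
\|e^\varphi(z'+\lambda z)\|^2=\|y'\|^2+\|(\lambda-\varphi')y\|^2+\int_T\varphi''|y|^2\ge M^2\|y\|^2,
\end{equation}
where $M=\max(\kappa,|\lambda|-\tau)$. Note that $|\lambda|/M\le1+\tau/\kappa\le2\tau/\kappa$.

Take the Fourier transform in $(x_1,x_2)$, with dual variable $\xi\ne0$, and put $\lambda=|\xi|$. Denote the components of the transformed fields in the frame $(\xi/\lambda,\,e_3\wedge\xi/\lambda,\,e_3)$ by $w_k,F_k,G_k$, and the transform of $g$ again by $g$. The equations give
$$
w_2'=-F_1,\qquad w_1'-i\lambda w_3=F_2,\qquad i\lambda w_1+w_3'=g+i\lambda G_1+G_3' .
$$
Hence $z_\pm=w_3\pm iw_1-G_3$ satisfy
$$
z_\pm'\pm\lambda z_\pm=g\pm iF_2+\lambda(iG_1\mp G_3).
$$
For a.e.\ $\xi$, the functions $w_2$ and $z_\pm$ therefore belong to $H^1_0(T)$. Apply \eqref{eq:1d} to them, with the parameters $0$ and $\pm\lambda$ respectively, and integrate in $\xi$. Since $\kappa\le\tau$, Plancherel's theorem gives the result.
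\end{proof}

The next lemma provides the weight. It is the only place where the Osgood condition is used.

\begin{lem}\label{lem:weight}
Let $\sigma$ be an Osgood modulus with $\sigma(s)\ge s$, let $K\ge1$, and let $\nu$ be a non-negative measure on $\R$ of mass $m\le1/(200K^2)$. Let $h_0>0$ satisfy $\sigma(h_0)\le K^{-4}$. Then there are positive continuous functions $h\le h_0$ and $\ell$, and a $C^2$ function $\varphi$, all defined for $t\le1$, such that
\begin{gather}
\varphi'=-1/h,\qquad\varphi''=K^2/\ell^2,\qquad K^2h\le\ell\le\sqrt h,\label{eq:w1}\\
\max\left\{\sqrt{\sigma(h)},\ \sigma(\ell),\ \nu\big((t-\ell,t+\ell)\big)\right\}\le h/\ell,\label{eq:w2}\\
\frac{h(t')}{h(t)},\ \frac{\ell(t')}{\ell(t)}\in\left[\tfrac12,2\right]\quad\text{whenever }|t'-t|\le\ell(t)/4.\label{eq:w3}
\end{gather}
\end{lem}

\begin{proof}
For $t\in\R$ and $h>0$, call $s>0$ admissible for $(t,h)$ if
$$
s\sqrt{\sigma(h)}\le h\quad\text{and}\quad s\,\nu\big((t-s,t+s)\big)\le h .
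$$
The admissible numbers form an interval $(0,S(t,h)]$, and
\begin{equation}\label{eq:Slow}
h/S(t,h)\le\max\big(\sqrt{\sigma(h)},m\big).
\end{equation}
Let $s$ be admissible for $(t,h)$. Then $s$ is admissible for $(t,h')$ if $h'\ge h$, and $\theta s$ is admissible for $(t,\theta h)$ if $0<\theta<1$. Moreover $s-|t-t'|$, if positive, is admissible for $(t',h)$. Thus $S$ is non-decreasing in $h$, $S/h$ is non-increasing in $h$, and $S$ is $1$-Lipschitz in $t$.

We claim that for fixed $h$ and every interval $T$,
\begin{equation}\label{eq:Sint}
\int_T\frac{dt}{S(t,h)^2}\le|T|\frac{\sigma(h)}{h^2}+\frac{50m}{h}.
\end{equation}
Write $S(t)=S(t,h)$ and $Z=\{t:S(t)<h/\sqrt{\sigma(h)}\}$. The first term accounts for $T\setminus Z$. For $t\in Z$, maximality of $S(t)$ shows that $T_t=[t-S(t),t+S(t)]$ satisfies $\nu(T_t)\ge h/S(t)$. Choose $t_1,t_2,\ldots$ as follows: among the $t\in Z$ for which $T_t$ misses the intervals already chosen, take one at which $S$ is at most twice its infimum over these points. By disjointness $\sum_k1/S(t_k)\le m/h$, and since $S$ is bounded the process stops. Given $t\in Z$, let $k$ be the first index for which $T_{t_k}$ meets $T_t$. Then $S(t_k)\le2S(t)$ and $|t-t_k|\le3S(t)$. Therefore
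$$
\int_Z\frac{dt}{S(t)^2}\le\sum_k\int_\R\frac{25\,dt}{(S(t_k)+|t-t_k|)^2}=\sum_k\frac{50}{S(t_k)}\le\frac{50m}h,
$$
which proves \eqref{eq:Sint}.

Now solve, for decreasing $t$, the equation
$$
h'=K^2h^2/S(t,h)^2,\qquad h(1)=h_0 .
$$
The right-hand side is positive and locally Lipschitz, so the solution continues unless it reaches $0$. Put $h_k=2^{-k}h_0$, and let $T_k$ be the interval on which $h_k\le h\le h_{k-1}$. Integrating $-(1/h)'=K^2S^{-2}$ and using \eqref{eq:Sint}, we find
$$
\frac1{2h_k}\le K^2\int_{T_k}\frac{dt}{S(t,h_k)^2}\le K^2|T_k|\frac{\sigma(h_k)}{h_k^2}+\frac1{4h_k}.
$$
Hence $4K^2|T_k|\ge h_k/\sigma(h_k)\ge\int_{h_k}^{h_{k-1}}ds/\sigma(s)$. The sum of these integrals diverges, so $h$ does not reach $0$ at any finite $t$.

Set $\ell(t)=S(t,h(t))$ and $\varphi(t)=\int_t^1ds/h(s)$. Then \eqref{eq:w1} follows from the differential equation, \eqref{eq:Slow} and $\sigma(h)\ge h$. Next, \eqref{eq:w2} follows from admissibility and from $\sigma(\ell)\le\ell\sigma(h)/h\le h/\ell$. Finally, the properties of $S$ show that $\ell$ is locally Lipschitz, with
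$$
|\ell'|\le1+\ell h'/h=1+K^2h/\ell\le2,\qquad 0\le(\log h)'\le1/\ell .
$$
These two bounds give \eqref{eq:w3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Remove from $X$ the null sets on which \eqref{eq:ell} or Definition~\ref{def:reg} fails. Replacing $\sigma(s)$ by the Osgood modulus $\sigma(s)+s$, assume that $\sigma(s)\ge s$. Choose an open set $W\Subset V$ containing $\Sigma\cap\{\rho=0\}$. Fix $\Lambda\ge1$ such that $|D^2\rho|\le\Lambda$ and $|\nabla\rho|\in[\Lambda^{-1},\Lambda]$ on $W$, and such that $a$, $b$ and the eigenvalues of $\hat\eps,\hat\mu$ lie in $[\Lambda^{-1},\Lambda]$ on $X$. Below, $C$ and $C_0$ depend only on $\Lambda$. The constant $K\ge1$ will also be chosen in terms of $\Lambda$ alone.

Since $\rho>0$ on the compact set $\Sigma\cap\partial W$, for small $\delta\in(0,1/2)$ the set
$$
\Gamma=\Sigma\cap W\cap\{\rho\le\delta\}
$$
is compact. Decrease $\delta$ so that $\nu((0,2\delta))\le1/(200K^2)$. Apply Lemma~\ref{lem:weight} to the restriction of $\nu$ to $(0,2\delta)$, with $h_0$ so small that in addition $\sqrt{h_0}<\min(\delta,\operatorname{dist}(\Gamma,\partial W))$. Put $\phi=\varphi\circ\rho$.

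Let $\eta$ be smooth, with $\eta=1$ on $(-\infty,\delta/2]$ and $\eta=0$ on $[\delta,\infty)$. Define $\bu=\eta(\rho)\bE$ and $\bv=\eta(\rho)\bH$ in $W$, and extend them by zero. They vanish a.e.\ outside $X\cap\Gamma$. Since $\dv(\eps\bE)=0$, in $W$ we have
\begin{equation}\label{eq:cut}
\curl\bu=i\omega\mu_0\mu\bv+\eta'(\rho)\nabla\rho\wedge\bE,\qquad\dv(\eps\bu)=\eta'(\rho)\nabla\rho\cdot\eps\bE,
\end{equation}
and similarly for $\bv$.

\emph{Step 1: an estimate on small balls.}
Let $z\in X\cap\Gamma$, and write $h_z,\ell_z$ for the values of $h,\ell$ at $\rho(z)$. Put $B_z=B(z,\ell_z/(4\Lambda))\subset W$. Take $\chi\in C_c^\infty(B_z)$ with $0\le\chi\le1$ and $|\nabla\chi|\le C/\ell_z$, equal to $1$ on the concentric ball $\frac12B_z$. By \eqref{eq:lay} and \eqref{eq:w2},
$$
|\hat\eps-\hat\eps(z)|\le2h_z/\ell_z\quad\text{on }X\cap B_z .
$$
By \eqref{eq:scal}, concavity and \eqref{eq:w2}, for $x,y\in X$,
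$$
\left|\frac1{a(x)}-\frac1{a(y)}\right|\le\Lambda^2\sqrt{\sigma(h_z)}\left(1+\frac{|x-y|}{h_z}\right)\le\Lambda^2\,\frac{h_z+|x-y|}{\ell_z}.
$$
Consequently the function $c(x)=\inf_{y\in X}\left(1/a(y)+\Lambda^2|x-y|/\ell_z\right)$ satisfies $|\nabla c|\le C/\ell_z$ and $0\le c\le C$ on $B_z$, and $|ca-1|\le Ch_z/\ell_z$ on $X$. We have $\dv(\hat\eps(z)\chi\bu)=g+\dv\mathbf G$, where
$$
g=c\chi\dv(\eps\bu)+\nabla(c\chi)\cdot\eps\bu,\qquad\mathbf G=\chi\big(\hat\eps(z)-ca\hat\eps\big)\bu .
$$
It follows that, a.e.\ in $B_z$,
$$
|\curl(\chi\bu)|+|g|+|\mathbf G|/h_z\le C\left(|\curl\bu|+|\dv(\eps\bu)|+|\bu|/\ell_z\right).
$$

Let $\rho_0(x)=\rho(z)+\nabla\rho(z)\cdot(x-z)$. On $B_z$, both $\rho$ and $\rho_0$ take values in $T=\{t:|t-\rho(z)|\le\ell_z/4\}$. By \eqref{eq:w1} and \eqref{eq:w3}, Lemma~\ref{lem:flat} applies on $T$ with $\kappa=K/(2\ell_z)$ and $\tau=2/h_z$. Moreover $|\phi-\varphi\circ\rho_0|\le\ell_z^2/h_z\le1$ on $B_z$, so the two weights are comparable, independently of $K$. Hence
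\begin{equation}\label{eq:local}
K\|e^\phi\bu/\ell_z\|_{L^2(\frac12B_z)}\le C\left\|e^\phi\left(|\curl\bu|+|\dv(\eps\bu)|+|\bu|/\ell_z\right)\right\|_{L^2(B_z)}.
\end{equation}

\emph{Step 2: summation.}
By \eqref{eq:w3}, $\ell(\rho)/\ell_z\in[1/2,2]$ on $B_z$. Thus the radii of two intersecting balls $B_z$ differ by a factor at most $4$. The radii are also bounded below, so there is a finite maximal family of points $z\in X\cap\Gamma$ for which the balls $\frac1{10}B_z$ are disjoint. The corresponding balls $\frac12B_z$ cover $X\cap\Gamma$, and by comparison of volumes the overlap of the $B_z$ is bounded by an absolute constant. Squaring \eqref{eq:local} and summing, we obtain
$$
K\|e^\phi\bu/\ell(\rho)\|\le C_0\left(\|e^\phi\curl\bu\|+\|e^\phi\dv(\eps\bu)\|+\|e^\phi\bu/\ell(\rho)\|\right).
$$
We choose $K=C_0+1$. Since $\ell\le\sqrt{h_0}$, this yields the Carleman estimate
\begin{equation}\label{eq:carl}
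\|e^\phi\bu\|\le C_0\sqrt{h_0}\left(\|e^\phi\curl\bu\|+\|e^\phi\dv(\eps\bu)\|\right).
\end{equation}
The same estimate, with the same weight, holds for $\bv$ and $\mu$.

\emph{Step 3: conclusion.}
Add the two estimates and insert \eqref{eq:cut}. For small $h_0$, the terms $\mu\bv$ and $\eps\bu$ are absorbed by the left-hand side. The other terms are supported in $\{\rho\ge\delta/2\}$, and $\varphi$ decreases. Therefore
$$
\|e^\phi\bu\|+\|e^\phi\bv\|\le C'e^{\varphi(\delta/2)},
$$
with $C'$ independent of $h_0$. On $W'=W\cap\{\rho<\delta/4\}$ we have $\phi\ge\varphi(\delta/2)+\delta/(4h_0)$. Letting $h_0\to0$ gives $\bE=\bH=0$ in $W'$. Since $W'$ is open and contains $\Sigma\cap\{\rho=0\}$, this set is empty.
\end{proof}

\section{The case of a medium with rougher coefficients}

We now show that uniqueness is lost beyond the class of Definition~\ref{def:reg}.

\begin{thm}\label{thm:counter}
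Let $\omega\ne0$. In each of the following cases there is a pair $(\eps,\mu)$ with the stated properties, satisfying \eqref{eq:ell} and equal to $\Id$ outside a bounded set, for which \eqref{eq:maxwell} has a non-zero solution in $C_c^\infty(\R^3)$.
\begin{itemize}
\item[(i)] A modulus $\sigma$ with $\int_0^1ds/\sigma(s)<\infty$ is given. The coefficients are smooth in the open unit ball, equal $\Id$ outside it, and have modulus of continuity $C\sigma$ on $\R^3$.
\item[(ii)] An exponent $\gamma\in(0,1/2)$ is given. We have $\eps=a\hat\eps$ and $\mu=b\hat\mu$, with uniformly positive scalars $a,b\in C^{0,\gamma}(\R^3)$ and $\hat\eps,\hat\mu\in W^{1,\infty}(\R^3)^{3\times3}$.
\end{itemize}
\end{thm}

The solution passes through modes of ever higher order, and the errors made in switching modes are absorbed into the coefficients. This method is due to Pli\'s \cite{Plis}, and was developed in \cite{Mil,Man,Fil}; see \cite{Dem} for the earlier example for Maxwell's equations. We alternate between electric and magnetic modes, whose rates of decay are controlled separately by $\eps$ and by $\mu$.

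With $k=\omega\sqrt{\eps_0\mu_0}$, it is enough to find real fields such that
\begin{equation}\label{eq:real}
\curl E=k\mu H,\qquad\curl H=k\eps E,
\end{equation}
and to set $\bE=E$, $\bH=-i\sqrt{\eps_0/\mu_0}\,H$. This system is unchanged when $(E,\eps)$ and $(H,\mu)$ are exchanged. For real vectors $E\ne0$ and $R$, we shall use the symmetric matrix
$$
Q(E,R)=\frac{R\otimes E+E\otimes R}{|E|^2}-\frac{(R\cdot E)\,E\otimes E}{|E|^4},
$$
which satisfies $Q(E,R)E=R$.

The two constructions have a common frame. In case (i), put $t=|x|$, $q=1/t$ and $\vartheta=1/4$. In case (ii) we may assume $\gamma\ge1/3$. We then work at first on $(\R/2\pi\mathbb Z)^2\times\R$, and put $t=x_3$, $q=1$, $\vartheta=1/2$ and $\sigma(s)=s^{2\gamma}$. Starting from a large integer $n_0$, define
$$
\ell_j=n_j^{-\vartheta},\qquad d_j=\lceil n_j\sigma(\ell_j)\rceil,\qquad n_{j+1}=n_j+d_j,\qquad\delta_j=d_j/n_j .
$$
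The constants in estimates involving $j$ are independent of $j$ and $n_0$. For $n_0$ large,
$$
\sigma(\ell_j)\le\delta_j\le2\sigma(\ell_j),\qquad0.99\,\ell_j\le\ell_{j+1}\le\ell_j(1-\delta_j/8),\qquad d_j\ell_j\ge n_j^{\gamma_0},
$$
where $\gamma_0=1/4$ in case (i) and $\gamma_0=1/2-\gamma$ in case (ii). In particular, for $n_0$ large,
$$
\sum_j\ell_j\le8\sum_j\frac{\ell_j-\ell_{j+1}}{\sigma(\ell_j)}\le8\int_0^{\ell_0}\frac{ds}{\sigma(s)}<\frac12 .
$$
Put $t_j=1-\sum_{j'\ge j}\ell_{j'}$ and $\mathcal M=\{t_0<t<1\}$.

Fix smooth functions $\zeta,\chi,\psi:\R\to[0,1]$ as follows:
\begin{itemize}
\item $\zeta=0$ on $(-\infty,0.5]$ and $\zeta=1$ on $[0.6,\infty)$;
\item $\chi=1$ on $[-0.1,1.1]$, with support in $(-0.2,1.2)$;
\item $\psi=1$ on $[-0.2,1.2]$, with support in $(-0.3,1.3)$.
\end{itemize}
Write $\zeta_j,\chi_j,\psi_j$ for their values at $(t-t_j)/\ell_j$, and $Z_j$ for the support of $\psi_j$ in $\mathcal M$. The sets $Z_j$ with $j$ of a given parity are disjoint. Define positive amplitudes $f_j(t)$ by
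$$
-f_j'/f_j=\lambda_j:=n_jq+3d_j\zeta_j,\qquad f_0(t_0)=1,\qquad f_{j+1}(t_{j+1})=f_j(t_{j+1}).
$$

\begin{lem}\label{lem:glue}
Let $\eps^*,\mu^*$ be smooth symmetric matrices on $\mathcal M$ with eigenvalues in $[1/2,2]$. Let $E_j,H_j$ be smooth on $Z_j$, and solve \eqref{eq:real} with coefficients $\eps^*,\mu^*$ where $\psi_j=1$. Suppose that on $Z_j$, for all $m\ge0$,
$$
|D^m\eps^*|+|D^m\mu^*|+\big(|D^mE_j|+|D^mH_j|\big)/f_j\le C_mn_j^{C_m},
$$
and that $|E_j|\ge f_j$ for $j$ even and $|H_j|\ge f_j$ for $j$ odd. If $n_0$ is large, there are smooth symmetric matrices $Q^\eps,Q^\mu$ of norm at most $1/4$, and a smooth solution $(E,H)$ of \eqref{eq:real} in $\mathcal M$ with $\eps=\eps^*+Q^\eps$ and $\mu=\mu^*+Q^\mu$, with the following properties. Near $t=t_0$, $Q^\eps=Q^\mu=0$ and $(E,H)=(E_0,H_0)$. On $Z_j$, the functions $E,H,Q^\eps,Q^\mu$ and all their derivatives tend to $0$ faster than any power of $n_j$ as $j\to\infty$, so that they extend smoothly by zero to $t\ge1$.
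\end{lem}

\begin{proof}
For $|t-t_{j+1}|\le0.3\,\ell_j$ we have $\zeta_j=1$ and $\zeta_{j+1}=0$, and thus
\begin{equation}\label{eq:cross}
\big(\log(f_{j+1}/f_j)\big)'=\lambda_j-\lambda_{j+1}=(3-q)d_j\ge d_j .
\end{equation}
The fields $E=\sum\chi_jE_j$ and $H=\sum\chi_jH_j$ solve \eqref{eq:real} with coefficients $\eps^*,\mu^*$, except in the disjoint layers
$$
t\in t_j+[0.1,0.2]\,\ell_{j-1}\quad(j\geq1),\qquad t\in t_{j+1}-[0.1,0.2]\,\ell_{j+1}\quad(j\geq0).
$$
In such a layer $\chi_j=1$, and the only other mode present has index $j'=j-1$ or $j'=j+1$ respectively. By \eqref{eq:cross}, $f_{j'}\le f_j\exp(-n_j^{\gamma_0}/20)$ there.

Suppose that $j$ is even. In the layer we keep $E$ and add $\tilde H=(k\mu^*)^{-1}(\nabla\chi_{j'}\wedge E_{j'})$ to $H$. The first equation in \eqref{eq:real} then holds, and
$$
R:=k^{-1}\curl H-\eps^*E=k^{-1}\big(\nabla\chi_{j'}\wedge H_{j'}+\curl\tilde H\big).
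$$
Since $|E|\ge f_j/2$, we can put $Q^\eps=Q(E,R)$ and $Q^\mu=0$, and the second equation holds as well. These corrections vanish off the support of $\nabla\chi_{j'}$, and
$$
|D^mQ^\eps|\le C'_mn_j^{C'_m}\exp(-n_j^{\gamma_0}/20).
$$
For $j$ odd, exchange the roles of $(E,\eps)$ and $(H,\mu)$. Outside the layers put $Q^\eps=Q^\mu=0$.

It remains to check the decay of the fields. Each $f_j$ decreases, so $f_j(t_j)\le1$. For $j\ge1$, \eqref{eq:cross} shows that on the support of $\chi_j$,
$$
f_j\le f_j(t_j-0.2\,\ell_j)\le f_{j-1}(t_j-0.2\,\ell_j)\le\exp(-n_{j-1}\ell_{j-1}/2).
$$
Since $n_{j-1}\ell_{j-1}\ge n_{j-1}^{1/2}$, the lemma follows.
\end{proof}

We shall also use the fact that a sum of functions with disjoint supports and a common modulus of continuity has at most twice that modulus.

\begin{proof}[Proof of Theorem~\ref{thm:counter}(i)]
We use spherical coordinates, with polar angle $\theta$ and frame $(e_r,e_\theta,e_\phi)$. Let $Y=P_n(\cos\theta)$, where $P_n$ is the Legendre polynomial, and $N=n(n+1)$. For positive functions $f(t)$ and $p(t)$, set
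\begin{equation}\label{eq:sph}
E=-\frac{Npf}{t^2}\,Ye_r-\frac{f'}t\,Y_\theta e_\theta,\qquad H=\frac{kf}t\,Y_\theta e_\phi .
\end{equation}
Since $\Delta_{S^2}Y=-NY$, we have
\begin{equation}\label{eq:spheq}
\begin{gathered}
\curl H=k\big(\Id+(p^{-1}-1)e_r\otimes e_r\big)E,\qquad\curl E=kgH,\\
\text{where }k^2g=Np/t^2-f''/f .
\end{gathered}
\end{equation}

Take $n=n_j$ and $f=f_j$, and choose $p=p_j$ so that $g=1$. As $f_j''/f_j=\lambda_j^2-\lambda_j'$, this means
$$
p_j-1=N^{-1}\left(6tn_jd_j\zeta_j+9t^2d_j^2\zeta_j^2-3t^2d_j\zeta_j'+k^2t^2\right).
$$
Hence $|p_j-1|\le C\sigma(\ell_j)$ and $|p_j'|\le C\sigma(\ell_j)/\ell_j$. Define
$$
\eps^*=\Id+\sum_{j\text{ even}}\psi_j(p_j^{-1}-1)e_r\otimes e_r,\qquad
\mu^*=\Id+\sum_{j\text{ odd}}\psi_j(p_j^{-1}-1)e_r\otimes e_r .
$$
Over a distance $s$, each term varies by at most $C\sigma(\ell_j)\min(1,s/\ell_j)\le C\sigma(s)$. So $\eps^*$ and $\mu^*$ have modulus $C\sigma$ on $\{t>t_0\}$.

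Let $(E_j,H_j)$ be the pair $(E,H)$ of \eqref{eq:sph} for $j$ even, and the pair $(H,E)$ for $j$ odd. Since $\eps^*e_\phi=\mu^*e_\phi=e_\phi$, it solves \eqref{eq:real} where $\psi_j=1$. The upper bounds in Lemma~\ref{lem:glue} hold because the derivatives of $Y$ on the sphere grow polynomially in $n$. For the lower bound, note that $(NY^2+Y_\theta^2)_\theta=-2Y_\theta^2\cot\theta$. Therefore
$$
NY^2+Y_\theta^2\ge NP_n(0)^2+P_n'(0)^2\ge1/2,
$$
where we used $|P_{2m}(0)|=4^{-m}\binom{2m}m\ge1/(2m+1)$ and $P_{2m+1}'(0)=(2m+1)P_{2m}(0)$. As $p_j\ge1/2$ and $\lambda_j\ge n_j$, the field $E$ of \eqref{eq:sph} satisfies $|E|^2\ge Nf_j^2/8\geq f_j^2$. Lemma~\ref{lem:glue} now gives the required coefficients and solution on $\{t>t_0\}$.

It remains to fill in the central ball. Near $t=t_0$ the solution is \eqref{eq:sph} with $n=n_0$ and $g=1$. Continue $f$ to a smooth positive function on $(0,t_0]$, equal near $0$ to $t\,\mathrm j_n(|k|t)$, where $\mathrm j_n$ is the spherical Bessel function. Then continue $p$ to a smooth positive function, equal to $1$ near $0$, such that $Np/t^2>f''/f$. This is possible because the inequality holds near both ends, where $g=1$, and $p$ may be taken large in between. Define $\eps=\Id+(p^{-1}-1)e_r\otimes e_r$ and $\mu=g\Id$ there. By \eqref{eq:spheq}, the equations hold. Near the origin $\eps=\mu=\Id$, and $H=kx\wedge\nabla(\mathrm j_n(|k|t)Y)$ and $E=k^{-1}\curl H$ are smooth.
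\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(ii)]
All functions are independent of $x_2$. We fix $j$ and drop it from $n,f,\lambda,\delta,\ell$. In this proof, $F=O(G)$ means that $|D^mF|\le C_mn^mG$ on $Z_j$ for every $m\ge0$. A dot stands for $n^{-1}d/dt$.

\emph{Step 1: two functions with almost orthogonal gradients.}
Put $y=nx_1$, $L=\lambda/n=1+3\delta\zeta_j$, and
$$
c_0=\frac{L^2-1}{2(L^2+3)},\qquad c=c_0+\frac{\dot c_0}4,\qquad w=u+iv=f\left(e^{iy}+ce^{-3iy}+c^2e^{5iy}\right),
$$
with $u,v$ real. Since $1/(n\ell)=n^{-1/2}\le\delta$, we have $c_0=O(\delta)$, $\dot c_0=O(\delta^2)$ and $\ddot c_0=O(\delta^3)$. Now
\begin{align*}
\partial_1w/(nf)&=i\left(e^{iy}-3ce^{-3iy}+5c^2e^{5iy}\right),\\
\partial_3w/(nf)&=-Le^{iy}+(\dot c-Lc)e^{-3iy}+(2c\dot c-Lc^2)e^{5iy}.
\end{align*}
The sum of the squares of these two expressions is
$$
(L^2-1)e^{2iy}+\big(2(L^2+3)c-2L\dot c\big)e^{-2iy}-16c^2\cos6y+O(\delta^3).
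$$
By the choice of $c$, the coefficient of $e^{-2iy}$ is $L^2-1+O(\delta^3)$. Taking imaginary parts gives $\nabla u\cdot\nabla v=O(\delta^3n^2f^2)$.

Let $G=\curl(ve_2)=(-\partial_3v,0,\partial_1v)$. Both $G$ and $-\nabla u$ are equal to $nf(\sin y,0,\cos y)+O(\delta nf)$. Hence $a_j:=-G\cdot\nabla u/|\nabla u|^2=1+O(\delta)$. Since $n\delta^3\le8$,
\begin{equation}\label{eq:orth}
G+a_j\nabla u=\frac{\nabla u\cdot\nabla v}{|\nabla u|^2}\,(-\partial_3u,0,\partial_1u)=O(f).
\end{equation}
Note that $u$ and $a_j$ are even in $x_1$, and that $v$ is odd.

\emph{Step 2: the modes.}
Define
$$
a=1+\sum_{j\text{ even}}\psi_j(a_j-1),\qquad b=1+\sum_{j\text{ odd}}\psi_j(a_j-1).
$$
The $j$th term is bounded by $Cn_j^{-\gamma}$ and its gradient by $Cn_j^{1-\gamma}$. So $a,b\in C^{0,\gamma}$ on $\{t>t_0\}$.

Let $j$ be even. As $bv$ is odd in $x_1$, it has a periodic primitive $P$ in $x_1$ with zero mean, and $P=O(f)$. Put
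$$
E_j=-\nabla u-k^2Pe_3,\qquad H_j=kve_2,\qquad Q_j=Q(E_j,\,G/a_j-E_j).
$$
Then $|E_j|\ge nf/2$, and
$$
\curl E_j=kbH_j,\qquad\curl H_j=kG=ka_j(\Id+Q_j)E_j .
$$
By \eqref{eq:orth}, $G/a_j-E_j=O(f)$, so that $Q_j=O(1/n)$. Also $Q_je_2=0$. For $j$ odd, make the same definitions with $E_j$ and $H_j$ exchanged, and with $a$ in place of $b$. The hypotheses of Lemma~\ref{lem:glue} then hold with
$$
\eps^*=a\Big(\Id+\sum_{j\text{ even}}\psi_jQ_j\Big),\qquad\mu^*=b\Big(\Id+\sum_{j\text{ odd}}\psi_jQ_j\Big).
$$
We obtain coefficients $\eps,\mu$ and a smooth solution on $\{t>t_0\}$ which vanishes for $t\ge1$. The matrices $\eps/a$ and $\mu/b$ are Lipschitz, because the $\psi_jQ_j$ have uniformly bounded gradients and $Q^\eps,Q^\mu$ decay rapidly with all their derivatives.

\emph{Step 3: compact support in $\R^3$.}
Near $t=t_0$ we have $a=b=1$, $\mu=\Id$ and
$$
E=(-f'\sin nx_1,\,0,\,npf\cos nx_1),\qquad H=kf\sin(nx_1)\,e_2,
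$$
with $n=n_0$, $f'=-nf$ and $p=1+k^2/n^2$. For any positive functions $f(t)$ and $p(t)$, these formulas solve \eqref{eq:real} with $\eps=\operatorname{diag}(1,1,1/p)$ and $\mu=k^{-2}(n^2p-f''/f)\Id$. Near $t_0$, this $\eps$ and the one from Step 2 have the same action on $E$, so we may pass from one to the other by a smooth convex combination. Continue $f$ and $p$ to smooth positive functions on $[0,t_0]$, constant near $0$, with $n^2p>f''/f$, and put $a=b=1$ there.

With $\mathcal S=\operatorname{diag}(1,1,-1)$, extend $E,H,\eps,\mu$ to $t<0$ by
$$
-\mathcal SE(\mathcal Sx),\qquad\mathcal SH(\mathcal Sx),\qquad\mathcal S\eps(\mathcal Sx)\mathcal S,\qquad\mathcal S\mu(\mathcal Sx)\mathcal S,
$$
and extend $a,b$ evenly. This gives a smooth solution supported in $\{|t|\le1\}$.

Finally, let $\Psi$ be an orientation-preserving diffeomorphism of $\{|t|<2\}$ onto a bounded neighbourhood of a torus in $\R^3$. Maxwell's equations are preserved if the values at $\Psi(x)$ are defined by
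$$
(D\Psi)^{-T}E,\qquad(D\Psi)^{-T}H,\qquad\frac{D\Psi\,\eps\,D\Psi^T}{\det D\Psi},\qquad\frac{D\Psi\,\mu\,D\Psi^T}{\det D\Psi}.
$$
The factorisation into a $C^{0,\gamma}$ scalar and a Lipschitz matrix is preserved on compact subsets. In the image of $\{1<|t|<3/2\}$, where the fields vanish, we join the coefficients to $\Id$ by a smooth convex combination. Elsewhere we set $\eps=\mu=\Id$ and $E=H=0$.
\end{proof}

\begin{rem}
The coefficients in Theorem~\ref{thm:counter}(i) are smooth on the closure of each shell \eqref{eq:shells}. Hence the geometric assumption cannot be deleted from the theorem of \cite{BCT} or from Theorem~\ref{thm:main}, and \eqref{eq:sum} cannot be deleted from Proposition~\ref{prop:ass}. Theorem~\ref{thm:counter}(ii) shows that $1/2$ is the optimal exponent for the scalar factors, but its matrix factors are anisotropic, and we do not know the optimal exponent for purely isotropic media. For such media, Corollary~\ref{cor:ucp} and Morrey's inequality give unique continuation for $W^{1,6}$ coefficients. The conjecture of \cite{LRX} that $W^{1,3}$ suffices is not settled here.
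\end{rem}

\end{document}
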